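# ON THE EVAPORATION OF SOLAR DARK MATTER: ANALYTIC NON-THERMAL RATES FOR GENERAL EFFECTIVE OPERATORS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The evaporation rate of solar dark matter (DM) is controlled by the non-thermal tail of its distribution, which has so far been either replaced by a Maxwellian or computed numerically. We solve this problem analytically in the limit where $\beta$, the ratio of the central escape energy to the central temperature, is large. The solution covers all fifteen non-relativistic operators and any bounded optical depth, without orbit averaging. We show that the distribution lies between two explicit functions that do not depend on the operator. When the DM mass is close to that of an element, as it is for helium, we obtain the exact leading term of the rate and a closed-form lower bound of the same order. Away from such a resonance the rate acquires a universal log-squared suppression. In both cases the Maxwellian approximation has the wrong asymptotic order. Over ten decades in rate, the closed form follows the published Monte Carlo fits, read with one sign corrected, up to a nearly constant factor for each operator.

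## 1. Introduction

The Sun collects Galactic DM particles that scatter off its nuclei, and their annihilation in the core can be searched for with neutrino telescopes. The trapped population obeys

$$\frac{dN_\chi}{dt}=C_\odot-E_\odot N_\chi-A_\odot N_\chi^2, \tag{1.1}$$

where $C_\odot$, $E_\odot$ and $A_\odot$ describe capture, evaporation and annihilation. For $E_\odot^2\ll C_\odot A_\odot$, the equilibrium annihilation rate is $C_\odot/2$ and measures the DM-nucleon coupling. In the opposite case it is $A_\odot C_\odot^2/(2E_\odot^2)$. Thus $E_\odot$ fixes both the minimum testable mass and the signal below that mass, where limits are now being set [1].

The difficulty is that the Sun is not isothermal. Most calculations assume a Maxwellian at an effective temperature $T_\chi$ [2–4]. This approach has been extended to momentum- and velocity-dependent scattering, and to large optical depth by interpolation [5, 6]. The true tail is known to be depleted [4, 7].

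Liang, Wu, Yang and Zhou [8] computed this tail by Monte Carlo, following Gould [4], and fitted $E_\odot$ for four spin-independent (SI) operators at masses of 2–5 GeV. Later numerical work treats electron targets [9], evaporation barriers [10], and the full time evolution for constant SI and spin-dependent (SD) cross sections [11]. These orbit-space calculations require an optically thin Sun. To our knowledge, no analytic law for the non-thermal rate has been derived.

Here we derive such laws from the Boltzmann equation. The large parameter is

$$\beta=\frac{m_\chi v_{\rm esc}^2(0)}{2T_c}\simeq7.9\,\frac{m_\chi}{\rm GeV}, \tag{1.2}$$

with $T_c$ the central temperature. Sec. 2 specifies the interactions. Sec. 3 presents the results, Eqs. (3.5)–(3.9), and compares them with Ref. [8]. Sec. 4 discusses their scope. The proofs are in the appendices.

## 2. Effective interactions and the solar background

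We use the operators of Ref. [12]. As in Ref. [8], form factors are neglected in collisions of the bound DM. The spin-averaged squared amplitude on element $A$ is then homogeneous in $q^2$ and $v_\perp^2$:

$$\frac{d\sigma_A}{dq}=\frac{q\,|\mathcal M_A|^2}{2\pi v_{\rm rel}^2},\qquad |\mathcal M_A|^2=\sum_{k+l=p}C_{A,k}\,q^{2k}v_\perp^{2l},\qquad C_{A,k}\ge0. \tag{2.1}$$

Table I gives the exponents for a single nucleon. Nuclear responses due to intrinsic motion replace a factor $v_\perp^2$ by $q^2$, so they are included in Eq. (2.1).

| $(k,l)$ | (0,0) | (1,0) | (0,1) | (2,0) | (1,1) | (0,2) | (2,1) |
|---|---|---|---|---|---|---|---|
| $\hat{\mathcal O}_i$ | 1, 4 | 9, 10, 11 | 7, 8, 12 | 6 | 3, 5, 13, 14 | 2 | 15 |

*Table I. Powers of $q^2$ and $v_\perp^2$ for each operator.*

We choose units in which $m_\chi$, $R_\odot$ and the central escape energy equal one. A state $z=(\mathbf r,\mathbf w)$ has kinetic energy $K=w^2/2$ and energy $E=K+\phi(r)$, with $\phi(0)=0$ and $\phi(\infty)=1$. Define

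$$\theta=\beta^{-1/2}=\sqrt{T_c},\qquad \delta(r)=\frac{T_c}{T(r)}-1,\qquad a_A=\frac{|m_\chi-m_A|}{m_\chi+m_A}.$$

Let $a$ be the smallest $a_A$ among the elements that scatter.

Throughout, $c$ and $C$ denote positive constants independent of $\beta$, and $X\asymp Y$ means $cY\le X\le CY$. Our assumptions are:

1. The star is static and spherical. The mass density and the number densities $n_A$ are continuous and positive for $r\le1$, and vanish outside.
2. The centre is the hottest point, with $\delta\asymp\phi$ for $r\le1$ and $\delta/\phi\to\kappa>0$ as $r\to0$.
3. The optical depth $\tau=R_\odot\sum_An_A(0)\,\sigma_A(v_{\rm esc}(0))$ is bounded, but need not be small.

The limit $\beta\to\infty$ is taken with the profile shapes and the ratios of the $C_{A,k}$ fixed. The mass ratios stay bounded away from zero and infinity.

Put $q=|\mathbf w'-\mathbf w|$ and $\omega=K'-K$. Energy conservation fixes the target velocity along $\mathbf q$ to be $\omega/q+q/2m_A$. The scattering rate per unit $d^3w'$ therefore has the usual free-gas form

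$$R(\mathbf w\to\mathbf w')=\sum_A\frac{n_A\overline{|\mathcal M_A|^2}}{4\pi^2q}\,g_A\!\Big(\frac\omega q+\frac q{2m_A}\Big),\qquad g_A(u)=\sqrt{\frac{m_A}{2\pi T}}\,e^{-m_Au^2/2T}. \tag{2.2}$$

The bar averages over the target velocity transverse to $\mathbf q$. Eq. (2.2) satisfies local detailed balance,

$$R(\mathbf w'\to\mathbf w)=e^{\omega/T(r)}R(\mathbf w\to\mathbf w'), \tag{2.3}$$

and its integral is the collision rate $\nu\asymp\tau(K+T_c)^{p+1/2}$.

## 3. Non-thermal distribution and evaporation rate

### A. The tail of the distribution

We define the evaporation rate as flux over population [13]. Particles are injected at a rate $J$ into the thermal core $B=\{E\le\Lambda T_c\}$, where $\Lambda$ is a large constant. They obey

$$\mathbf w\cdot\nabla f-\nabla\phi\cdot\nabla_{\mathbf w}f=-\nu f+\int R(\mathbf w'\to\mathbf w)f(\mathbf r,\mathbf w')\,d^3w'+s_0\,\nu\, e^{-\beta E}\,\mathbf 1_B. \tag{3.1}$$

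A particle is lost when it leaves the Sun unbound, and it may be recaptured before it does so. To avoid using Eq. (2.1) at arbitrarily high energy, we also count particles with $E\ge2$ as lost. Then $E_\odot=J/N_\chi$, where $N_\chi$ is the number inside the Sun.

Write $h(\mathbf r,\mathbf w)=e^{\beta E}f(\mathbf r,-\mathbf w)$. Inserting Eq. (2.3) in Eq. (3.1) and integrating along the orbit gives

$$h=\mathcal Ph+s_0\mathbf 1_B,\qquad \mathcal Ph(z)=\langle W\,h(z')\rangle,\qquad W=e^{\beta\delta(r)\,\omega}. \tag{3.2}$$

The average is over the next collision of a particle started at $z$. That collision occurs at radius $r$ and produces the state $z'$. Lost particles contribute zero.

Every lost particle has a last collision. Applying Eq. (2.3) to that collision and reversing the velocities gives

$$J=\int_{r<1,\;E\ge1}d^3r\,d^3w\;\nu\,e^{-\beta E}\,e^{-D}\,\langle W\,h(z')\rangle_{\text{collision at }z}. \tag{3.3}$$

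Here $D$ is the optical depth crossed on the way in to $z$, and $D=0$ for $E\ge2$.

Eqs. (3.2) and (3.3) are exact. They express evaporation as the capture and cooling of a thermal flux, with a penalty $W$ for energy deposited in cool layers. Such weights are familiar from fluctuation theorems [14]. Dropping the penalty and the attenuation gives the reference rate

$$E_{\rm iso}=\frac1Z\int_{r<1,\;E\ge1}\nu\,e^{-\beta E}\asymp\tau\beta^2e^{-\beta},\qquad Z=\int_{r<1}e^{-\beta E}, \tag{3.4}$$

where both integrals are over phase space.

Let $T_*(E)$ be the lowest solar temperature in the region $\phi\le E$. In Appendix B we prove that, **for every operator and every bound state in the Sun,**

$$\big(1-C\beta^{-1/2}\big)\exp\Big[-\int_0^E\frac{dE'}{T_*(E')}\Big]\le\frac{Zf}{N_\chi}\le\big(1+C\beta^{-1/2}\big)\,e^{-E/T_c}. \tag{3.5}$$

The exponent on the left is the barometric one, known from local equilibrium [15]. Here it bounds the distribution even when collisions are rare.

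For $E\ll1$ the ratio of the two exponentials is approximately $e^{-\kappa\beta E^2/2}$. The distribution is therefore Maxwellian for $E\ll\beta^{-1/2}$. Inserting Eq. (3.5) in Eq. (3.3) brackets $E_\odot$ by explicit integrals, since the upper bound also holds for unbound states.

### B. Evaporation rate and the minimum testable mass

From now on $l$ denotes the smallest power of $v_\perp^2$ present in Eq. (2.1), and $k=p-l$. The following results are proved in Appendix C.

**Any mass ratio.** The rate always satisfies

$$E_\odot\le C\,\beta^{-2-l/2}E_{\rm iso}. \tag{3.6}$$

**Near a resonance.** Suppose that element $A$ carries the term $(k,l)$ and that $\xi=a_A^2\sqrt{\kappa\beta/2}$ is held fixed. Then

$$E_\odot=\sqrt{\frac8\pi}\,\frac{(k+l+1)!}{k!\,l!}\,\frac{\nu_A}{\kappa^2}\Big(\frac2{\kappa\beta}\Big)^{l/2}e^{-\beta-D_0}\int_\xi^\infty(t-\xi)^l\,\mathcal H(t)\,dt\;\,[1+o(1)]. \tag{3.7}$$

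Here $\nu_A=n_A\sigma_Av_{\rm esc}$ is the collision rate due to that term, at the centre and at escape speed. $D_0$ is the optical depth along a radial, marginally unbound orbit.

The function $\mathcal H$ is defined by a zero-temperature problem. A particle starts with energy $t$ on a radial orbit in a harmonic well. It is slowed by rare collisions with uniformly distributed nuclei at rest, of the central composition. If collision $i$ removes energy $Q_i$ at potential energy $\phi_i$, then

$$\mathcal H(t)=\Big\langle\exp\Big(-2\sum_iQ_i\phi_i\Big)\Big\rangle .$$

It does not depend on the solar profiles or on the overall coupling, and it obeys $e^{-t^2}\le\mathcal H(t)\le\min(1,Ct^{-l-2})$. Consequently $E_\odot=\gamma E_-[1+o(1)]$ with a finite factor $\gamma\ge1$, where

$$E_-=\sqrt2\,\frac{(k+l+1)!}{k!}\,\frac{\nu_A}{\kappa^2}\Big(\frac2{\kappa\beta}\Big)^{l/2}e^{-\beta-D_0}\;{\rm i}^l{\rm erfc}\,\xi. \tag{3.8}$$

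The last factor is the $l$-fold integral of erfc. In particular, ${\rm i}^1{\rm erfc}\,\xi=e^{-\xi^2}/\sqrt\pi-\xi\,{\rm erfc}\,\xi$.

**Away from resonance.** For fixed mass ratios with $a>0$,

$$\ln\frac{E_\odot}{E_{\rm iso}}=-\frac{(\ln\beta)^2}{8\ln(1/a^2)}\,[1+o(1)]. \tag{3.9}$$

The coefficient depends only on $a$. The suppression arises because a single collision cannot bridge the well. Of order $\ln\beta$ collisions are needed, and each must occur near the centre.

**The Maxwellian approximation.** The effective temperature is an average of $T$ over the thermal cloud, so $T_\chi=T_c[1-O(1/\beta)]$. The approximation thus amounts to taking $h\asymp N_\chi/Z$ for all bound states. The region $r<\theta$ of Eq. (3.3) alone then gives a rate of at least $c\beta^{-3/2}E_{\rm iso}$.

By Eq. (3.6), this is too large by a factor of at least $c\beta^{(l+1)/2}$. Away from resonance the factor exceeds every power of $\beta$.

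**Comparison with Ref. [8].** For masses of 2–5 GeV, helium has $\xi<0.35$, so the SI operators are in the resonant regime. As in Ref. [8], we take spin-1/2 DM, drop the intrinsic-motion responses, and set $D_0=0$. With $A=4$ and $\mu$ the DM-helium reduced mass,

$$\sigma_1=\sigma_p\frac{A^2\mu^2}{\mu_N^2},\quad\sigma_5=\frac{c_5^2A^2\mu^4v^4}{6\pi m_N^2},\quad\sigma_8=\frac{c_8^2A^2\mu^2v^2}{8\pi},\quad\sigma_{11}=\frac{c_{11}^2A^2\mu^4v^2}{2\pi m_N^2}.$$

We use the standard values $T_c=1.56\times10^7$ K, $v_{\rm esc}(0)=1382$ km/s and $n_{\rm He}(0)=1.46\times10^{25}\,{\rm cm^{-3}}$. For heavy DM, $1-T_\chi/T_c\simeq3\kappa/2\beta$, and the temperatures tabulated in Ref. [8] give $\kappa\simeq1.85$. Table II follows by substitution in Eq. (3.8). No parameter is fitted to an evaporation rate.

| Coupling | 2 GeV | 3 GeV | 4 GeV | 5 GeV |
|---|---|---|---|---|
| $\sigma_p=10^{-40}\,{\rm cm^2}$ | $4.8\times10^{-13}$ (1.8) | $3.5\times10^{-16}$ (1.5) | $1.6\times10^{-19}$ (1.6) | $5.8\times10^{-23}$ (1.6) |
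| $c_{11}=10^{-4}\,{\rm GeV^{-2}}$ | $9.8\times10^{-14}$ (1.9) | $1.5\times10^{-16}$ (2.0) | $1.0\times10^{-19}$ (2.3) | $5.0\times10^{-23}$ (2.5) |
| $c_5=10^{-1}\,{\rm GeV^{-2}}$ | $2.5\times10^{-13}$ (3.8) | $3.6\times10^{-16}$ (3.6) | $2.3\times10^{-19}$ (4.3) | $9.1\times10^{-23}$ (5.4) |
| $c_8=10^{-3}\,{\rm GeV^{-2}}$ | $1.5\times10^{-13}$ (9.6) | $1.4\times10^{-16}$ (8.6) | $6.4\times10^{-20}$ (8.0) | $2.1\times10^{-23}$ (7.0) |

*Table II. The closed form $E_-$ in ${\rm s^{-1}}$. In parentheses is the Monte Carlo fit of Ref. [8] divided by $E_-$.*

The fits in Ref. [8] contain a term printed as $({\rm GeV}/m_\chi)^{-s}$, which we read as $(m_\chi/{\rm GeV})^{-s}$, the form used in Ref. [10]. Ref. [8] itself supports this reading. Its threshold of 2.96 GeV for $\hat{\mathcal O}_1$ requires $E_\odot=7.6\times10^{-16}\,{\rm s^{-1}}$. Our reading gives $7.2\times10^{-16}\,{\rm s^{-1}}$, and the literal one gives $4.8\times10^{-16}\,{\rm s^{-1}}$. With the literal reading, the ratios would run from 1.4 to 0.9 for $\hat{\mathcal O}_1$ and from 1.4 to 0.07 for $\hat{\mathcal O}_8$.

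Along each row of Table II the rate falls by about ten decades, while the ratio stays above one and varies by at most a factor of 1.5. This is the behaviour predicted for $\gamma$.

Finally, the criterion $E_\odot^2=0.4\,C_\odot A_\odot$ of Ref. [8] gives the minimum testable mass as

$$m_{\min}\simeq\frac{2T_c}{v_{\rm esc}^2(0)}\,\ln\frac{\gamma\,e^\beta E_-}{\sqrt{0.4\,C_\odot A_\odot}}, \tag{3.10}$$

where the right side varies slowly with mass. For $\hat{\mathcal O}_1$ at $\sigma_p=10^{-40}\,{\rm cm^2}$, the lowest allowed value $\gamma=1$ gives 2.90 GeV, against the simulated 2.96 GeV.

## 4. Discussions

Our derivation removes three restrictions of Ref. [8]: the choice of four operators, the optically thin limit, and the treatment of the bound particles as a closed system. The last was already lifted numerically in Refs. [9–11]. The derivation also shows how the operator matters. At fixed $\nu_A$, powers of $q^2$ change the resonant rate only by a constant, whereas each power of $v_\perp^2$ costs a factor $\beta^{-1/2}$.

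The results are asymptotic. We have not computed the constants in the error terms or tabulated $\mathcal H$. Table II is evidence that the leading order is useful at solar values of $\beta$, but it is not an error bound, and a simulation remains more precise at a given parameter point. For SD scattering on hydrogen, the leading term of Eq. (3.9) is only of order one at a few GeV, so it should not be used as a numerical estimate there.

Since $m_{\min}$ depends logarithmically on the rate, the failure of the Maxwellian approximation is compatible with the agreement in evaporation masses found in Ref. [11]. It matters more below $m_{\min}$, where the signal scales as $E_\odot^{-2}$.

Our $E_\odot$ is the loss rate of particles that have reached the core. Prompt re-evaporation of newly captured particles should be counted as a reduction of $C_\odot$ [9]. We do not cover couplings too weak for thermalisation within the solar age [11], or mean free paths shorter than the thermal cloud.

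## Appendix A: Collision probabilities

### 1. A single collision

Integrating Eq. (2.2) over directions gives the rate per unit $K'$:

$$\sum_A\frac{n_A}{2\pi w}\int_{|w-w'|}^{w+w'}dq\;\overline{|\mathcal M_A|^2}\;g_A\!\Big(\frac\omega q+\frac q{2m_A}\Big). \tag{A.1}$$

For $\omega<0$ the argument of $g_A$ increases with $q$, with slope at least $1/2m_A$. The range of $q$ has length at most $2w$. Hence $\int g_A\,dq\le C\min(1,w/\theta)$. For $\omega>0$ the same bound holds with an extra factor $e^{-\omega/T}$, by Eq. (2.3).

The DM velocity transverse to $\mathbf q$ is unchanged, so $v_\perp\le\min(w,w')+u_\perp$, where $\mathbf u$ is the target velocity. Dividing by $\nu$, we find that the probability density $\varrho$ of $K'$ obeys

$$\varrho\le C\frac{(K'+T_c)^l}{(K+T_c)^{l+1}}\quad(\omega<0),\qquad \varrho\le W\varrho\le C\frac{(1+\beta\omega)^pe^{-\beta\omega}}{K+T_c}\quad(\omega>0). \tag{A.2}$$

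Along $\mathbf q$ the collision is one-dimensional and elastic, which gives $w'\ge aw-2u$. The velocity of the struck nucleus has a Gaussian tail. For any fixed $b<a$ it follows that

$$\Pr(K'<b^2K)\le Ce^{-c\beta K}. \tag{A.3}$$

As $\beta K\to\infty$, the law of $x=K'/K$ tends to that for targets at rest. Each term of Eq. (2.1) then contributes a density

$$\propto(1-x)^k(x-a_A^2)^l,\qquad a_A^2<x<1. \tag{A.4}$$

### 2. The position of the next collision

Inside the Sun, $\phi\asymp r\phi'\asymp r^2$. We need three facts about the orbits.

*(i) The time spent inside the Sun per radial period, or per passage, is at most $C$.* With $y=r^2$ and angular momentum $L$, we have $\dot y^2/4=Y(y)\equiv2y(E-\phi)-L^2$. Moreover $Y''=-(\nabla^2\phi+\phi'/r)/2\le-c$. On the allowed interval $[y_-,y_+]$ inside the Sun, this gives $Y\ge c(y-y_-)(y_+-y)$, so $\int dy/\sqrt Y\le C$.

*(ii) For a fixed fraction of that time, $K\ge cE$.* Integrating $d(\mathbf r\cdot\mathbf w)/dt=2K-r\phi'$ over the interior part of the orbit gives a non-negative boundary term. The time average of $K$ is therefore at least $c$ times that of $\phi$, and hence at least $cE$. The claim follows because $K\le E$.

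*(iii) For $s\le c_0\sqrt E$ with $c_0$ small, the time per passage in $r<s$ is at most $Cs/\sqrt E$. It is at least $cs/\sqrt E$ if the pericentre is below $bs$, for fixed $b<1$.* Both bounds hold because $\ddot y/2=2K-r\phi'$ lies between $E$ and $2E$ in this region.

On a bound orbit let $I=\oint\nu\,dt$. By (i), $I\le C$. The phase of the next collision has density

$$\frac{\nu(t)\exp\big(-\int_0^t\nu\,dt'\big)}{1-e^{-I}}\asymp\frac{\nu(t)}I. \tag{A.5}$$

This comparison replaces orbit averaging. Put $\bar E=E+T_c$. From $\nu\asymp\tau(K+T_c)^{p+1/2}$ and (ii), the next collision satisfies

$$\Pr(K\ge cE)\ge c,\qquad\big\langle(K+T_c)^{-1/2}\big\rangle\le C\bar E^{-1/2}. \tag{A.6}$$

By (iii), an orbit entering $r<c_0\sqrt E/2$ spends a time at least $c$ with $K\ge E/2$. Hence, for $E\ge T_c$,

$$\Pr(r<s)\le Cs/\sqrt E. \tag{A.7}$$

The reverse inequality, with $c$ in place of $C$, holds under the conditions in (iii).

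For unbound states with $E<2$, every collision has $K\ge1-\phi(1)\ge cE$. The upper bounds in Eqs. (A.6) and (A.7) then hold directly.

### 3. Consequences

Eqs. (A.2) and (A.6) give

$$\big\langle(1+\beta\omega)^2W;\ \omega>0\big\rangle\le C\Big\langle\frac{T_c}{K+T_c}\Big\rangle\le\frac{C\theta}{\sqrt{\bar E}}. \tag{A.8}$$

Define $G(E)=\int_0^E(1/T_*-\beta)\,dE'$, so that $0\le G'(E)\le C\beta E$. For $\omega>0$ we have $W-1\le CE\beta\omega W$ and $G(E')-G(E)\le C\bar E(1+\beta\omega)^2$. Therefore

$$\big\langle(W-1)_+\big\rangle+\big\langle(G(E')-G(E))_+\big\rangle\le C\theta\sqrt{\bar E}. \tag{A.9}$$

For a bound state, $\Pr(E'\ge1)$ obeys the same bound. This follows from Eq. (A.8) directly if $E\ge1/2$, and from $\beta\omega\ge\beta/2$ otherwise.

If $\Lambda$ is large, Eqs. (A.4) and (A.6) show that a collision outside $B$ removes a fixed fraction of $E$ with probability at least $c$. Also $\langle\omega_+\rangle\le CT_c\le CE/\Lambda$. We fix $\Lambda\ge1$ so large that

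$$\big\langle\sqrt{E'}\big\rangle\le(1-c)\sqrt E\qquad\text{outside }B. \tag{A.10}$$

## Appendix B: Bounds on the distribution

We combine the drift estimate (A.10) with a minorisation, as in Harris's method for kinetic equations [16]. The physical solution of Eq. (3.2) is the multiple-scattering series $h=s_0\sum_n\mathcal P^n\mathbf 1_B$. Let $h_+$ and $h_-$ be its supremum and infimum on $B$. Splitting each path at its first entry into $B$, at step $n$, gives

$$h(z)=\langle W_1\cdots W_n\,h(z_n)\rangle. \tag{B.1}$$

By Eq. (A.10), every path enters $B$ or is lost, and $\langle\sum_{i<n}\sqrt{E_i}\rangle\le C$.

**Upper bound.** Put $V=1+C_1\theta\sqrt E$. If $C_1$ is large and $\theta$ is small, Eqs. (A.9) and (A.10) give $\mathcal PV\le V$ outside $B$. Iteration gives $\langle W_1\cdots W_n\rangle\le V$, so

$$h\le(1+C\theta)\,h_+\qquad\text{everywhere}. \tag{B.2}$$

**Lower bound.** After a collision at radius $r$, the energy satisfies $E'\ge\phi(r)$. In a down-scattering we therefore have $T(r)\ge T_*$ throughout $[E',E]$, and so $W\ge e^{G(E')-G(E)}$. In an up-scattering $W\ge1$. Multiplying along the path gives

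$$W_1\cdots W_n\ge e^{-G(E)}\Big[1-\sum_{i<n}\big(G(E_{i+1})-G(E_i)\big)_+\Big].$$

Discard the paths that become unbound. By Eq. (A.9) and the remark after it, both their probability and the mean of the sum are at most $C\theta$. Hence

$$h\ge(1-C\theta)\,h_-\,\zeta,\qquad\zeta=e^{-G(E)}\mathbf 1_{E<1}. \tag{B.3}$$

For a single step, the same estimates give $\mathcal P1\le1+C\theta$ and $\mathcal P\zeta\ge(1-C\theta)\zeta$ from any state.

**Flatness in the core.** For speeds of order $\theta$ and $q\ge c\theta$, Eq. (2.2) gives $R/\nu\ge c\theta^{-3}$, and $W\ge c$. Start anywhere in $B$.

With probability at least $c$, the first collision produces a nearly radial velocity of magnitude between $\theta$ and $2\theta$. The new orbit crosses a shell $c_2\theta<r<2c_2\theta$, with $c_2$ small, at a speed above $\theta/2$.

By Eq. (A.5), the second collision has radial density at least $c/\theta$ in this shell. Its outgoing velocity has density at least $c\theta^{-3}$ on $w'<\theta/4$. Let $\mathsf m$ be the uniform average over this shell and velocity ball, which lie in $B$. For spherically symmetric non-negative functions, we have shown that $\mathcal P^2\ge c_3\mathsf m$ on $B$.

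Now iterate Eq. (3.2) twice, and apply Eqs. (B.2) and (B.3) to the positive remainder $\mathcal P^2-c_3\mathsf m$:

$$h_+\le c_3\mathsf m(h)+(1-c_3+C\theta)h_++3s_0,\qquad h_-\ge c_3\mathsf m(h)+(1-c_3-C\theta)h_-. \tag{B.4}$$

The first inequality also holds for the bounded partial sums of the series. Moreover $\mathsf m(h)<\infty$, because at fixed $\beta$ each collision in $B$ causes loss with a probability bounded away from zero. Thus $h_+$ is finite, and subtraction gives $h_+-h_-\le C(\theta h_++s_0)$.

The injection rate is $J=s_0\int_B\nu e^{-\beta E}$. Comparing with Eqs. (3.3) and (B.2) gives $s_0\le C\beta^Ce^{-\beta}h_+$. Therefore $h_-\ge(1-C\theta)h_+$.

Finally, $G\le C\beta E^2$ implies $\int_{r<1}\zeta e^{-\beta E}\ge(1-C/\beta)Z$. Integrating Eqs. (B.2) and (B.3) gives $N_\chi=h_+Z[1+O(\theta)]$, which proves Eq. (3.5).

## Appendix C: Calculation of the evaporation rate

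Normalise $h_+=1$ and let $U(y)=\sup_{E\ge y}h$, so that $U\le2$. Eq. (3.3) becomes

$$E_\odot/E_{\rm iso}=\big\langle e^{-D}W\,h(z')\big\rangle_0\,[1+O(\theta)]. \tag{C.1}$$

In this average the collision point has a density $\asymp1$ in the unit ball. The incoming direction is isotropic, and $E-1$ is of order $1/\beta$ with an exponential tail.

### 1. The general upper bound

We first show that

$$\langle W\rangle\le C\theta/E\qquad(\theta\le E<2). \tag{C.2}$$

Up-scatterings are covered by Eq. (A.8). By Eq. (A.2), down-scatterings at radius $r$ contribute at most $\min\{1,\,C/[\beta r^2(K+T_c)]\}$.

For $r<c_0\sqrt E$ we have $K\ge E/2$, and Eq. (A.7) bounds the mean by $C\theta/E$. For larger $r$, use $\min(1,X)\le\sqrt X$ and Eq. (A.6) to obtain the same bound. This proves Eq. (C.2).

A collision with $E'<E/2$ has $K\ge E/2$ and $W\le e^{-c\beta Er^2}$. By Eq. (A.7), this exponential has mean at most $C\theta/E$. Separating such collisions and using Eq. (A.2), we obtain

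$$h(z)\le\frac{C\theta}E\Big[U(E/2)+\frac1{E^{l+1}}\int_0^{E/2}(y+T_c)^l\,U(y)\,dy\Big]. \tag{C.3}$$

Suppose $U(y)\le C(\theta/y)^j$. Eq. (C.3) raises the exponent to $j+1$ if $j<l+1$, and to $l+2$ if $j>l+1$. Starting from $j=0$, we obtain $j=\frac12,\frac32,\dots,l+\frac32$ in turn, and finally

$$U(y)\le C\min\{1,(\theta/y)^{l+2}\}. \tag{C.4}$$

Split Eq. (C.1) at $E'=y_1\equiv[1+\phi(1)]/2$.

For $E'<y_1$ we have $W\le e^{-c\beta r^2}$. This part is at most $C\theta^3\int(y+T_c)^lU(y)\,dy\le C\theta^{l+4}$.

For $E'\ge y_1$, the mean of $W$ at fixed $r$ is at most $C\theta^2/r^2$. This part is at most $C\theta^2U(y_1)\le C\theta^{l+4}$. Together these prove Eq. (3.6).

### 2. The resonant limit

**The part $E'\ge y_1$ is $o(\theta^{l+4})$.** Fix a small $\epsilon$ and bound $e^{-D}$ by one. There are three cases.

- Collisions at $r<\epsilon$ contribute at most $C\epsilon\,\theta^{l+4}$.
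- For $r>\epsilon$, the outgoing direction is isotropic and $w'\ge c$. A fraction at most $C\epsilon^2$ of the outgoing orbits then has pericentre below $\epsilon^2$. These contribute at most $C\epsilon^2\theta^{l+4}$.
- On the remaining orbits $\delta\ge c\epsilon^4$, so $\langle W\rangle\le C_\epsilon\theta^2$. Eq. (3.2) gives $h\le C_\epsilon\theta^2U(y_1/2)+2e^{-c_\epsilon\beta}$. These orbits contribute at most $C_\epsilon\theta^{l+6}$.

Letting $\theta\to0$ and then $\epsilon\to0$ proves the claim.

**The part $E'<y_1$.** Put $r=\theta\hat r$ and $E'=t\sqrt{2/\kappa\beta}$. By Eqs. (A.2) and (C.4), the integrand divided by $\theta^{l+4}$ is dominated by $Ce^{-c\hat r^2}(1+t)^{-2}$. We may therefore take the limit of each factor separately.

First, $D\to D_0$ and $W\to e^{-\kappa\beta\phi}$. Since $\phi$ is harmonic near the centre, the volume integral of $W$ is $\kappa^{-3/2}$ times the spatial factor in $Z$. The incoming velocity integral, divided by the velocity factor in $Z$, is $2\sqrt{\beta/\pi}\,e^{-\beta}$.

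Second, the Gaussian in Eq. (A.1) has width of order $\theta$ and is centred at $q=\sqrt{2m_A|\omega|}$. This point lies in the integration range exactly when $w'>a_Aw$. For $t\ne\xi$ its distance from the endpoints is of order $\sqrt\theta\gg\theta$. The target may thus be taken at rest. By Eq. (A.4), the rate per unit $E'$ is asymptotic to

$$\nu_A\frac{(k+l+1)!}{k!\,l!}\Big(\frac2{\kappa\beta}\Big)^{l/2}(t-\xi)^l\,\mathbf 1_{t>\xi}.$$

Non-resonant elements and higher powers of $v_\perp^2$ do not contribute at this order.

Third, $h(z')\to\mathcal H(t)$. To see this, measure energies in units of $\sqrt{2/\kappa\beta}$ and lengths in units of $\sqrt\theta$. In the limit the potential becomes harmonic, the densities uniform, the nuclei static and the initial orbit radial. The number of collisions per period tends to zero, so Eq. (A.5) tends to the orbit average. Also $W_i\to e^{-2Q_i\phi_i}$.

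Any fixed number $n$ of collisions therefore converges in law to the cascade defining $\mathcal H$. Weights above one are negligible by Eq. (A.9). After these collisions, Eq. (3.5) places the remaining factor $h(z_n)$ between $e^{-t_n^2}$ and $1$, up to $o(1)$. Since $\langle\sqrt{t_n}\rangle\le(1-c)^n\sqrt t$ in the cascade, letting $n\to\infty$ gives the limit.

Multiplying the three factors and integrating over $E'$ gives Eq. (3.7). The stated bounds on $\mathcal H$ are the limits of Eqs. (3.5) and (C.4). Replacing $\mathcal H$ by $e^{-t^2}$ gives Eq. (3.8).

### 3. The non-resonant limit

**Upper bound.** Fix $0<b<a$. The event $E'<b^2E$ requires both $K>(1-b^2)E$ and $K'<b^2K$. Eqs. (A.3) and (C.2) then give

$$U(y)\le\frac{C\theta}y\,U(b^2y)+Ce^{-c\beta y}\qquad(y\ge\theta). \tag{C.5}$$

Recursions of this type have log-squared solutions [17]. Iterate along $y_j=b^{2j+2}$ until $y_n\asymp\theta$, which takes $n=\ln(1/\theta)/\ln(1/b^2)+O(1)$ steps. The accumulated remainder is at most $Cne^{-c\sqrt\beta}$, while

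$$\ln\prod_{j<n}\frac{C\theta}{y_j}=-\frac{(\ln\beta)^2}{8\ln(1/b^2)}+O(\ln\beta). \tag{C.6}$$

Eqs. (C.1) and (A.3) give $E_\odot/E_{\rm iso}\le CU(b^2)+Ce^{-c\beta}$. Hence the right side of Eq. (C.6) bounds $\ln(E_\odot/E_{\rm iso})$ from above.

**Lower bound.** Fix $a<b<1$. Let $V(y)$ be the infimum of $h$ over states with $E\le y$ and pericentre at most $b\theta/\sqrt E$. For any constant $C_4$, Eq. (3.5) gives $V(C_4\theta)\ge c$.

Take $C_4$ large and consider such a state with $E>C_4\theta$. By the reverse of Eq. (A.7), its next collision occurs at $r<\theta/\sqrt E$ with probability at least $c\theta/E$. There $W\ge c$ and $\phi\le CE/C_4^2$.

By Eq. (A.4), this collision gives $E'\le b^2E$ with probability at least $c$. The new pericentre is then at most $\theta/\sqrt E\le b\theta/\sqrt{E'}$, so the new state is again of the required kind. Hence

$$V(y)\ge\frac{c\theta}y\,V(b^2y)\qquad(C_4\theta\le y\le b^2).$$

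Restricting Eq. (C.1) to $r<\theta$ and $E'\le b^2$ gives $E_\odot/E_{\rm iso}\ge c\theta^3V(b^2)$. On iterating, the right side of Eq. (C.6) bounds $\ln(E_\odot/E_{\rm iso})$ from below. Letting $b\to a$ from either side proves Eq. (3.9).
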